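\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\linepro}{\mathbf{Line}(\epsilon)}
\newcommand{\bitpro}{\mathbf{Bitangent}(\epsilon)}
\newcommand{\flexpro}{\mathbf{Flex}(\epsilon)}

\title[Topological complexity of enumerative problems and lens spaces]{Topological complexity of enumerative problems and products of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
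\subjclass[2020]{55M30, 14N10, 68Q17}
\keywords{topological complexity, Schwarz genus, cubic surfaces, quartic curves, lens spaces}

\begin{document}

\begin{abstract}
We give a short proof of the lower bounds of Chen and Gu for the topological complexity, in Smale's sense, of finding the 27 lines of a cubic surface and the 28 bitangents and 24 inflection points of a plane quartic. Their bounds for the Schwarz genera of the three associated covers follow as well. Everything comes from one nonzero cup product in a product of lens spaces.
\end{abstract}

\maketitle

\section{Introduction}

Three of the oldest counts in complex algebraic geometry are the 27 lines of a smooth cubic surface, the 28 bitangents of a smooth plane quartic, and the 24 inflection points of a general plane quartic. This paper is about how many case distinctions are needed to locate these objects, starting from the equation.

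We use the model of Smale \cite{Smale}. An \emph{algorithm} is a finite rooted tree. The real and imaginary parts of the input enter at the root, and the answer is read off at a leaf. A \emph{computation node} has one child and performs rational operations. A \emph{branching node} has two children and chooses between them by testing an inequality. The \emph{topological complexity} of a problem is the least number of branching nodes in an algorithm that solves it. Smale bounded this number from below for the roots of a polynomial in one variable, and his bound was sharpened by Vassiliev \cite{Vassiliev}. Chen and Wan \cite{CW} treated the inflection points of plane cubics. Chen and Gu \cite{CG} then studied the following problems.
\begin{itemize}
\item $\linepro$: from the equation of a smooth cubic surface, approximate its 27 lines.
\item $\bitpro$: from the equation of a smooth plane quartic, approximate its 28 bitangents.
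\item $\flexpro$: from the equation of a smooth plane quartic with 24 distinct inflection points, approximate these points.
\end{itemize}
The output must be a list that is within $\epsilon$, entry by entry, of some ordering of the true solutions. Distances are taken in any fixed metric inducing the usual topology on the space of lines or points. We call the equations allowed above \emph{admissible}, and require nothing of an algorithm on other inputs.

\begin{thm}[Chen--Gu \cite{CG}]\label{thm:TC}
For all sufficiently small $\epsilon>0$, the topological complexity is
\begin{enumerate}
\item at least 15 for $\linepro$,
\item at least 8 for $\bitpro$,
\item at least 8 for $\flexpro$.
\end{enumerate}
\end{thm}

Each problem has an associated cover $E\to B$. Here $B$ is the space of admissible equations up to scalars, and the fiber over an equation is the set of orderings of its solutions. We distinguish the three covers by subscripts.

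\begin{defn}[\cite{Schwarz}]
The \emph{Schwarz genus} $g(E\to B)$ is the least $m$ such that $B$ is a union of $m$ open sets, over each of which the cover has a continuous section.
\end{defn}

\begin{thm}[Chen--Gu \cite{CG}]\label{thm:line}
$g(E_{\mathrm{line}}\to B_{\mathrm{line}})\ge16$.
\end{thm}

\begin{thm}[Chen--Gu \cite{CG}]\label{thm:quartic}
$g(E_{\mathrm{btg}}\to B_{\mathrm{btg}})\ge9$ and $g(E_{\mathrm{flex}}\to B_{\mathrm{flex}})\ge9$.
\end{thm}

Our purpose is to prove these theorems by elementary means. As in \cite{CG}, we consider only the unitary translates of the Fermat cubic and the Klein quartic, and we use their diagonal symmetries. Chen and Gu go on to compute the cohomology of the resulting quotients of $\PU_4$ and $\PU_3$. This takes results on $H^*(B\PU_n)$, the Eilenberg--Moore spectral sequence, Koszul complexes and regular sequences, followed by Schwarz's homological bound for the genus.

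We avoid all of these steps by not computing the cohomology of the orbit. We parametrize the translates by $\SU_n$, and record a matrix by its first $n-1$ rows. Modulo the symmetries, these rows give a point of a product of lens spaces. For cubic surfaces this product is $(S^7/\mu_3)^3$, where $\mu_3$ is the group of cube roots of unity. Its standard mod $3$ classes $u_i,\xi_i$, of degrees $1$ and $2$, satisfy
\[
u_1\xi_1^3\cdot u_2\xi_2^2(\xi_2-\xi_1)\cdot u_3\xi_3(\xi_3-\xi_1)(\xi_3-\xi_2)
=u_1\xi_1^3\cdot u_2\xi_2^3\cdot u_3\xi_3^3\ne0 .
\]
The factor $\xi_i-\xi_j$ vanishes on the set where rows $i$ and $j$ are not orthogonal. Each $u_i$ vanishes on the inputs sent to any one leaf of an algorithm, and each $\xi_i$ on the inputs sent to any two leaves. So $3+2\cdot6=15$ leaves would force the product to be zero. The quartic case is the same computation in $\mathbb{RP}^5\times\mathbb{RP}^5$.

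The ingredients have earlier sources. Passing from leaves to local sections, and bounding their number by a cup product, is Smale's method \cite{Smale}. That a Bockstein counts for two open sets is the category weight argument of Fadell and Husseini \cite{FH92}. Proposition~\ref{pro:cover} below belongs to the family of Borsuk--Ulam theorems for Stiefel manifolds developed in \cite{FH88}; see Inoue \cite{Inoue} for $(\Z/p)^k$ acting on complex frames, and Sadovek and Sober\'on \cite{SS} for the torus. The device of cutting a Stiefel manifold out of a product of spheres by inner products is used, in the real case, by Chan, Chen, Frick and Hull \cite{CCFH}. We claim no novelty for these ideas, only for the proof of Theorems~\ref{thm:TC}--\ref{thm:quartic} obtained by combining them.

\section{Preliminary results}

Fix a prime $p$ and an integer $n\ge2$. Let $\mu_p\subset\C^\times$ be the group of $p$-th roots of unity, and let
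\[
K=K(n,p):=\{\operatorname{diag}(t_1,\dots,t_n)\ :\ t_i\in\mu_p,\ t_1\cdots t_n=1\}\subset\SU_n .
\]
The first $n-1$ entries identify $K$ with $\mu_p^{n-1}$. Cohomology is singular, with coefficients in $\F_p$ unless others are named.

\subsection{Standard facts about cohomology}

Besides the K\"unneth formula and the Mayer--Vietoris sequence, we use three facts from \cite[Chapter 3]{Hatcher}.
\begin{enumerate}
\item[(F1)] If open sets $V_1,\dots,V_r$ cover $X$, and $a_k\in H^*(X)$ vanishes on $V_k$ for each $k$, then $a_1\cdots a_r=0$. (Lift $a_k$ to $H^*(X,V_k)$. The product of the lifts lies in $H^*(X,X)=0$.)
\item[(F2)] The Bockstein $\beta\colon H^1(X)\to H^2(X)$ of $\Z/p\to\Z/p^2\to\Z/p$ is natural and additive, and it kills the reduction of any integral class.
\item[(F3)] Let $L=S^{2n-1}/\mu_p$. Let $u\in H^1(L)=\operatorname{Hom}(\pi_1L,\F_p)$ be the class of the cover $S^{2n-1}\to L$, and let $\xi=\beta u$. Then $u\xi^{n-1}\ne0$ and $\xi^n=0$. (See \cite[Examples 3.41 and 3E.1]{Hatcher}. For $p=2$ we have $L=\mathbb{RP}^{2n-1}$ and $\xi=u^2$.)
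\end{enumerate}

\subsection{Invariant covers of $\SU_n$}

The group $K$ acts on $\SU_n$ by left multiplication, that is, by scaling the rows.

\begin{prop}\label{pro:cover}
Suppose that $\SU_n$ is the union of $K$-invariant subsets $A_1,\dots,A_m$, each of which has a continuous equivariant map to a discrete set with a free $K$-action. Then $m\ge n^2$.
\end{prop}

\begin{proof}
Suppose not. After adding empty sets, we may assume that $m=n^2-1$.

Let $Z=(S^{2n-1})^{n-1}$ be the space of tuples $v=(v_1,\dots,v_{n-1})$ of unit vectors in $\C^n$. Taking the first $n-1$ rows identifies $\SU_n$ with the set of orthonormal tuples. The action of $K$ extends to a free isometric action on $Z$, namely $(tv)_i=t_iv_i$, with quotient
\[
\pi\colon Z\longrightarrow X:=L^{n-1}.
\]
Let $u_i,\xi_i\in H^*(X)$ be the pullbacks of $u,\xi$ from the $i$-th factor. Thus, if a loop $\gamma$ in $X$ lifts to a path from $v$ to $tv$, then
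\begin{equation}\label{eq:u}
t_i=\exp\big(2\pi\sqrt{-1}\,u_i(\gamma)/p\big).
\end{equation}

\emph{Step 1: an open cover of $X$.}
We first enlarge each $\pi(A_k)$ to an open set $U_k\subset X$ over which $\pi$ has a section. If $A_k$ is empty, take $U_k$ empty. Otherwise choose one point in each orbit of the discrete set to which $A_k$ maps, and let $P\subset A_k$ be the preimage of the chosen points. The translates $tP$, $t\in K$, partition $A_k$ into relatively open sets. Hence the open set
\[
O:=\{v\in Z\ :\ \dist(v,P)<\dist(v,tP)\text{ for all }t\in K\setminus\{1\}\}
\]
contains $P$. Its translates are disjoint, because $tO$ consists of the points strictly closer to $tP$ than to any other translate of $P$. So $\pi$ maps $O$ homeomorphically onto an open set $U_k\supset\pi(A_k)$.

For $1\le j<i\le n-1$, let $W_{ij}\subset X$ be the open set on which the Hermitian product $\langle v_i,v_j\rangle$ is nonzero. A point outside all the $W_{ij}$ lies in $\pi(\SU_n)$. Therefore the sets $U_k$ and $W_{ij}$ together cover $X$.

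\emph{Step 2: three vanishing statements.}
\begin{enumerate}
\item[(a)] \emph{$u_i$ vanishes on each $U_k$.} Indeed, every loop in $U_k$ lifts to a loop.

\item[(b)] \emph{$\xi_i$ vanishes on each $U_k\cup U_l$.} By (a) and Mayer--Vietoris, the restriction of $u_i$ to $U_k\cup U_l$ is the coboundary of a class in $H^0(U_k\cap U_l)$. Every class of degree $0$ is the reduction of an integral class, so the same holds for its coboundary. Now apply (F2).

\item[(c)] \emph{$\xi_i-\xi_j$ vanishes on $W_{ij}$.} Along a path from $v$ to $tv$, the number $\langle v_i,v_j\rangle$ gets multiplied by $t_i/t_j$. So $\langle v_i,v_j\rangle^p$ is a well-defined map $W_{ij}\to\C^\times$, and by \eqref{eq:u} its winding number along a loop $\gamma$ is $u_i(\gamma)-u_j(\gamma)$ modulo $p$. Thus $u_i-u_j$ is the reduction of an integral class on $W_{ij}$, and (F2) applies again.
\end{enumerate}

\emph{Step 3: the product.}
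For $1\le i\le n-1$, put
\[
a_i:=u_i\,\xi_i^{\,n-i}\prod_{j<i}(\xi_i-\xi_j).
\]
In $a_1\cdots a_{n-1}$, assign to each factor $u_i$ one of the sets $U_k$, to each factor $\xi_i$ the union of two of them, and to the factor $\xi_i-\xi_j$ the set $W_{ij}$. Since
\[
\sum_{i=1}^{n-1}\big(1+2(n-i)\big)=n^2-1=m,
\]
we can do this so that every $U_k$ is used. Steps 1 and 2 and (F1) then give $a_1\cdots a_{n-1}=0$.

On the other hand, induction on $i$ shows that
\[
a_1\cdots a_i=u_1\xi_1^{n-1}\cdots u_i\xi_i^{n-1}.
\]
Indeed, $a_1\cdots a_{i-1}$ is annihilated by $\xi_j$ for each $j<i$, as $\xi_j^n=0$, so each factor $\xi_i-\xi_j$ of $a_i$ may be replaced by $\xi_i$. For $i=n-1$ the right side is nonzero by (F3) and the K\"unneth formula. This is a contradiction.
\end{proof}

\subsection{Equations with diagonal symmetry}

Consider any one of the three problems. Its admissible equations $F$ are forms in $n$ variables, where $n=4$ or $3$. Each has a set $S(F)$ of $N$ solutions in a compact space $Y$ of lines or points. For $g\in\SU_n$, the form $F\circ g$ is again admissible and $S(F\circ g)=g^{-1}S(F)$. We give $Y^N$ the maximum metric.

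\begin{defn}
Let $\epsilon\ge0$. An \emph{$\epsilon$-solver with $m$ pieces} consists of subsets $D_1,\dots,D_m$ covering the space of admissible forms, and continuous maps $\psi_k\colon D_k\to Y^N$, such that $\psi_k(F)$ is within $\epsilon$ of an ordering of $S(F)$ for all $F\in D_k$.
\end{defn}

For example, sections of $E\to B$ over $m$ open sets covering $B$ give a $0$-solver with $m$ pieces.

\begin{prop}\label{pro:solver}
Suppose that an admissible form $F$ satisfies $F\circ t=F$ for all $t\in K$, and that $K$ acts faithfully on $S(F)$. Then, for all sufficiently small $\epsilon\ge0$, every $\epsilon$-solver has at least $n^2$ pieces. In particular, $g(E\to B)\ge n^2$.
\end{prop}

\begin{proof}
Any two metrics inducing the topology of the compact space $Y$ are uniformly equivalent, so we may assume that the metric is $\SU_n$-invariant. Let $\Sigma\subset Y^N$ be the finite set of orderings of $S(F)$. Since $K$ acts faithfully on $S(F)$, it acts freely on $\Sigma$. Let $\epsilon$ be so small that the closed $\epsilon$-balls about the points of $\Sigma$ are disjoint.

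Given an $\epsilon$-solver, put $A_k=\{g\in\SU_n: F\circ g\in D_k\}$. These sets cover $\SU_n$. Because $F\circ(tg)=F\circ g$ for $t\in K$, the set $A_k$ is $K$-invariant and the continuous map
\[
A_k\longrightarrow Y^N,\qquad g\longmapsto g\cdot\psi_k(F\circ g)
\]
is $K$-equivariant. Its values lie in the $\epsilon$-balls about $\Sigma$, since $gS(F\circ g)=S(F)$. Collapsing each ball to its center gives a continuous equivariant map $A_k\to\Sigma$. Proposition~\ref{pro:cover} now applies.
\end{proof}

\section{The 27 lines on cubic surfaces}

Take $(n,p)=(4,3)$. The Fermat cubic
\[
F=x^3+y^3+z^3+w^3
\]
is smooth, and $F\circ t=F$ for all $t\in K(4,3)$.

\begin{lem}\label{lem:Fermat}
$K(4,3)$ acts faithfully on the lines of the Fermat cubic.
\end{lem}

\begin{proof}
If $t$ preserves the line $x+y=z+w=0$, then $t_1=t_2$ and $t_3=t_4$. If it also preserves the line $x+z=y+w=0$, then $t_1=t_3$. So $t$ is a scalar with $t_1^3=1=t_1^4$, and hence $t=1$.
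\end{proof}

Proposition~\ref{pro:solver} with $n=4$ now proves Theorem~\ref{thm:line}.

\section{The 24 inflection points and 28 bitangents on quartic curves}

Take $(n,p)=(3,2)$. We use the classical fact that the Klein quartic is smooth, has 24 distinct inflection points, and in suitable coordinates has the equation
\[
F=x^4+y^4+z^4+3\alpha(x^2y^2+y^2z^2+z^2x^2),\qquad \alpha=\frac{-1+\sqrt{-7}}{2};
\]
see \cite[Sections 1 and 2]{Elkies}. Thus $F$ is admissible for both quartic problems, and $F\circ t=F$ for all $t\in K(3,2)$.

\begin{lem}\label{lem:Klein}
$K(3,2)$ acts faithfully on the inflection points of this curve, and also on its bitangents.
\end{lem}

\begin{proof}
An element $t\ne1$ acts on $\CP^2$ by changing the sign of one coordinate, say $x$. Its fixed points are $[1:0:0]$ and the points of the line $x=0$. At most five of these lie on the curve, so $t$ moves an inflection point.

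The lines preserved by $t$ are $x=0$ and the lines through $[1:0:0]$. The dual of a smooth quartic is an irreducible curve of degree $12$, so at most $12$ tangent lines pass through any point. Hence $t$ preserves at most $13$ of the $28$ bitangents.
\end{proof}

Proposition~\ref{pro:solver} with $n=3$ now proves Theorem~\ref{thm:quartic}.

\section{Proof of Theorem \ref{thm:TC}}

An algorithm with $b$ branching nodes has $b+1$ leaves. Let $D_k$ be the set of admissible forms that reach the $k$-th leaf, and let $\psi_k(F)$ be the output for $F\in D_k$. On $D_k$ the algorithm always performs the same sequence of operations, so $\psi_k$ is continuous. An algorithm solving one of the three problems is therefore an $\epsilon$-solver with $b+1$ pieces.

By Lemmas~\ref{lem:Fermat} and~\ref{lem:Klein}, Proposition~\ref{pro:solver} applies to each problem, and gives $b+1\ge n^2$ for all sufficiently small $\epsilon$. For $\linepro$ we have $n=4$, so $b\ge15$. For $\bitpro$ and $\flexpro$ we have $n=3$, so $b\ge8$. \qed

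\end{document}
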